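\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm, a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lip}{\operatorname{Lip}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Navier--Stokes equations in infinite dimension]{Well-posedness and shock formation for the Navier--Stokes equations in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the incompressible Euler and Navier--Stokes equations are locally well-posed on the infinite-dimensional torus, with an existence time in $C^{1,\alpha}$ that depends neither on the dimension nor on the viscosity. For every viscosity, and with no force, we find an open set of finite-energy data whose solutions become discontinuous in finite time. The proof rests on a dimension-free bound for the pressure, which reduces the flow to an implicit formula of Burgers type.
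\end{abstract}

\maketitle

\section{Introduction}

We study the unforced incompressible Navier--Stokes equations on the torus $\T^d=(\R/2\pi\Z)^d$ of dimension $2\le d\le\infty$:
\begin{equation}\label{NS}
\partial_t u+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad \nabla\cdot u=0,\qquad u(0,x)=u_0(x).
\end{equation}
Here $u=(u^k)_k$ is the velocity, $p$ the pressure and $\nu\ge0$ the viscosity, so the Euler equations are included. The torus $\T^\infty$ is a countable product of circles, with the product topology and the Haar probability measure.

For fixed finite $d$ the local theory is classical, see Lichtenstein \cite{Li25} for H\"older spaces and Kato \cite{Ka72} and Kato--Ponce \cite{KaPo88} for Sobolev spaces. Its constants, and hence its existence time, depend on $d$. Singularities of the 3D Euler equations were constructed by Elgindi \cite{El21} from $C^{1,\alpha}$ data, and recently from smooth data \cite{OA26a,AlBuCo26}. For $\nu>0$ they have been constructed with a smooth force \cite{OA26b,LeRe26}. We know of no singular solution of \eqref{NS} with $\nu>0$ and smooth data in any finite dimension.

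The limit $d\to\infty$ raises an old question. Incompressibility is a single constraint on $d$ components, so one may expect the pressure to fade and the fluid to form shocks, as in the Burgers equation. In turbulence theory, Fournier, Frisch and Rose \cite{FoFrRo78} found that the pressure remains important in this limit, while Falkovich, Fouxon and Oz \cite{FaFoOz10} argued for Burgers scaling. The closest mathematical results are inviscid. Drivas and Elgindi \cite[Section 6]{DrEl23} interpreted a singularity of an infinite-dimensional fluid through a sequence of global pressureless Euler flows on $\T^d$, whose gradient growth approaches a finite-time blow-up as $d\to\infty$. Miller \cite{Mi25} pointed out that this construction comes with no limiting equation. He derived a formal limit for axisymmetric flows without swirl and proved that this model forms shocks. These works leave open whether \eqref{NS} itself is a well-posed problem for $d=\infty$, whether its solutions form shocks, and whether viscosity prevents them.

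We answer these three questions. The spaces are defined at the end of this section. In short, $H$ is the space of divergence-free fields on $\T^\infty$ with finite energy and zero mean. Its subspace $\cY$ is the analogue of $C^{1,\alpha}$, and its norm $a(u)$ measures $\nabla u$ in the Hilbert--Schmidt norm. The smaller space $\cX$ consists of fields that are also Lipschitz for a metric defining the topology of $\T^\infty$. The operator $\Pi_d$ is a smoothed truncation to $\T^d$. The exponent $\alpha\in(0,1)$ is fixed throughout.

\begin{thm}\label{lwp}
There is $c=c(\alpha)>0$ such that the following holds for every $\nu\ge0$.
\begin{itemize}
\item[(1)] (Existence, uniqueness and stability): let $u_0\in\cY$ and $Ta(u_0)\le c$. Then \eqref{NS} has exactly one weak solution $u$ on $[0,T]\times\T^\infty$. It is the limit in $C([0,T];H)$ of the smooth solutions $u_d$ on $\T^d$ with data $\Pi_du_0$, and $a(u_d(t)),\,a(u(t))\le2a(u_0)$. Every weak solution $v$ on $[0,T]$ satisfies
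\begin{equation}\label{stab}
\|u(t)-v(t)\|_{L^2}\le e^{2a(u_0)t}\|u_0-v(0)\|_{L^2}.
\end{equation}
\item[(2)] (Regular solutions): let $u_0\in\cX$. There is a maximal $T_*\in(0,\infty]$ such that \eqref{NS} has a weak solution that is bounded in $\cX$ on compact subintervals of $[0,T_*)$. It is unique among weak solutions, its components are continuous on $[0,T_*)\times\T^\infty$, and
\[
(T_*-t)\|u(t)\|_{\cX}\ge c,\qquad 0\le t<T_*.
\]
If data of norm at most $R$ in $\cX$ converge in $L^2$, then each component of the solutions converges uniformly on $[0,c/R]\times\T^\infty$.
\end{itemize}
\end{thm}

To state the main result, fix $\lambda>0$ and set
\[
\kappa(t)=\lambda te^{-\nu t},\qquad t_*=\inf\{t>0:\kappa(t)\ge1\}.
\]
Thus $t_*<\infty$ exactly when $\lambda\ge e\nu$. Let $B_k=\{j\in\mathbb N:k^3\le j<(k+1)^3\}$. For $N\ge2$ define
\begin{equation}\label{datum}
w_N^k(x)=-\frac{\lambda}{|B_k|}\sum_{j\in B_k}\sin x_j\quad(k\ge N),\qquad w_N^k=0\quad(k<N).
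\end{equation}
This field belongs to $\cX$ and satisfies $\Delta w_N=-w_N$. Its derivatives of every order are bounded in the Hilbert--Schmidt norm.

\begin{thm}\label{main}
Let $\nu\ge0$ and $T>0$, and suppose that $T<t_*$ or $1<\kappa(T)<\pi/2$. There are $N_0$ and $\varepsilon>0$ such that, for $N\ge N_0$ and every $u_0\in\cX$ with $\|u_0-w_N\|_{\cX}<\varepsilon$, the system \eqref{NS} has exactly one weak solution $u$ on $[0,T]$. Moreover:
\begin{itemize}
\item[(1)] (Regularity): if $T<t_*$, then $T_*>T$.
\item[(2)] (Shock formation): if $1<\kappa(T)<\pi/2$, then $T_*\le T$, and no component $u^k(T,\cdot)$ with $k\ge N$ agrees almost everywhere with a continuous function. More precisely, there is $\sigma>0$ such that the sets $\{u^k(T,\cdot)\ge\sigma\}$ and $\{u^k(T,\cdot)\le-\sigma\}$ both meet every neighborhood of the origin in positive measure.
\end{itemize}
\end{thm}

If $\lambda>e\nu$, case (2) applies to all $T$ slightly larger than $t_*$. Hence $T_*\to t_*$ as $N\to\infty$ and $\varepsilon\to0$. If $\lambda<e\nu$, then $T_*\to\infty$. The critical Reynolds number $\lambda/\nu$ is therefore $e$. The same transition can be seen in finite dimension.

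\begin{thm}\label{finite}
Let $\nu\ge0$ and $T>0$. Let $u$ be the maximal smooth solution of \eqref{NS} on $\T^d$, $d<\infty$, with datum
\[
v_d^k(x)=-\frac{\lambda}{d}\sum_{j\ne k}\sin x_j,\qquad 1\le k\le d.
\]
\begin{itemize}
\item[(1)] If $T<t_*$, then for large $d$ the solution exists on $[0,T]$, and $a(u(t))$ is bounded there independently of $d$.
\item[(2)] If $\lambda>e\nu$ and $T>t_*$, there is $c_1>0$ such that $\sup|\nabla u|\ge c_1d^{1/4}$ for large $d$. The supremum is taken over $\T^d$ and over the times in $[0,T]$ at which $u$ exists. The corresponding supremum of the operator norm of $\nabla u$ also tends to infinity with $d$.
\end{itemize}
\end{thm}

\begin{rem}
A field on $\T^d$ is also a field on $\T^\infty$. Theorem~\ref{lwp} thus gives, for $C^{1,\alpha}$ data on $\T^d$, an existence time that is independent of $d$ and $\nu$. Since $a(v_d)\le3\lambda$ and $t_*\le e/\lambda$ when $\lambda>e\nu$, Theorem~\ref{finite} shows that the bound $a(u(t))\le2a(u_0)$ cannot hold on a time interval of longer order, even with viscosity.
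\end{rem}

\begin{rem}
The singularity in Theorem~\ref{main} is of a purely infinite-dimensional kind. The norm $a(u(t))$ stays small up to time $T$, and the jump comes from the joint effect of infinitely many coordinates. It resembles the loss of the Gibbs property under stochastic dynamics \cite{EFHR02}. We make no claim about blow-up for a fixed finite $d$, or about the statistical scaling laws discussed in \cite{FoFrRo78,FaFoOz10}.
\end{rem}

The proofs start from a Schauder estimate in the Hilbert--Schmidt norm with a constant independent of $d$. Estimates of this type are known for elliptic operators on Hilbert spaces \cite{Gr67,CaDa96,PrZa00,Da10}, see also \cite{AtBaPe05}, and we adapt their semigroup method to the torus. This norm suits \eqref{NS} because it controls the source $\tr(\nabla u)^2$ of the pressure. We then use stochastic particle paths, as in \cite{CoIy08}, to prove that
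\[
u(t,x)\approx(e^{\nu t\Delta}u_0)\big(x-tu(t,x)\big),
\]
with an error controlled by the Hilbert--Schmidt norm of $\nabla u$ alone (Proposition~\ref{burgers}). For the datum \eqref{datum} that norm is small, while the components of the velocity are of size $\lambda$. The formula then becomes a recursion over the blocks $B_k$, which is bistable when $\kappa>1$.

We now fix the notation. Constants $C$ and $c$ depend only on $\alpha$, and never on $d$ or $\nu$, unless we say otherwise. For a vector, matrix or tensor, $|F|$ is the square root of the sum of the squares of its entries. We write $(\nabla u)_{kj}=\partial_ju^k$, $\partial_h=h\cdot\nabla$ and $P_s=e^{s\Delta}$. For a function $F$ on $\T^d$, $d<\infty$, let
\[
\|F\|_0=\sup_x|F(x)|,\qquad [F]_\alpha=\sup_{x,\,h\ne0}\frac{|F(x+h)-F(x)|}{|h|^\alpha},\qquad \|F\|_\alpha=\|F\|_0+[F]_\alpha.
\]
For matrices, $\|FG\|_\alpha$ and $\|\tr(FG)\|_\alpha$ are at most $\|F\|_\alpha\|G\|_\alpha$. We also have
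\begin{equation}\label{interp}
[F]_\alpha\le(2\|F\|_0)^{1-\alpha}(\Lip F)^\alpha,\qquad \|F\|_\alpha\le3\max\{\|F\|_0,\Lip F\}.
\end{equation}
A norm $|\cdot|_*$ on $\R^d$ is \emph{admissible} if $|h|_*\le|h|$ for all $h$. For a smooth vector field $v$ on $\T^d$ put
\begin{gather*}
\|v\|_\infty=\max_k\|v^k\|_0,\qquad a(v)=\|\nabla v\|_\alpha,\\
L_*(v)=\sup_{|h|_*\le1}\sup_x|\partial_hv(x)|_*,\qquad b_*(v)=\sup_{|h|_*\le1}\|\partial_h\nabla v\|_\alpha.
\end{gather*}
We need two admissible norms. One is the Euclidean norm, for which we write $L_2$ and $b_2$. Note that $L_2(v)\le\|\nabla v\|_0$ and $b_2\le b_*$. The other is
\[
|h|_\theta=\max_j\theta_j|h_j|,\qquad \theta_j=\frac1{\log\log(j+15)}.
\]
Since $\theta_j\to0$, the metric $\rho(x,y)=\sup_j\theta_j\operatorname{dist}(x_j,y_j)$ defines the topology of $\T^\infty$.

Let $H$ be the space of real $u\in L^2(\T^\infty;\ell^2)$ with $\hat u(0)=0$ and $n\cdot\hat u(n)=0$ for every finitely supported $n\in\Z^{\mathbb N}$. We regard a field on $\T^d$ as a field on $\T^\infty$ that does not depend on the later variables and has zero later components. To form $\Pi_du$, keep the first $d$ components of $u$, average them over $x_{d+1},x_{d+2},\dots$, and apply $P_{1/d}$. For $u\in H$, this is a smooth divergence-free field on $\T^d$, and $\Pi_du\to u$ in $H$. Each of the functionals $q=\|\cdot\|_\infty,\,a,\,L_\theta,\,b_\theta$ is extended to $H$ by $q(u)=\sup_dq(\Pi_du)$. We set
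\begin{gather*}
\cY=\{u\in H:a(u)<\infty\},\qquad \cX=\{u\in H:\|u\|_{\cX}<\infty\},\\
\|u\|_{\cX}=\|u\|_\infty+a(u)+L_\theta(u)+b_\theta(u).
\end{gather*}
A \emph{weak solution} on $[0,T]$ is a weakly continuous $v:[0,T]\to H$ such that, for all $t\le T$,
\begin{gather*}
\langle v(t),\phi(t)\rangle-\langle v(0),\phi(0)\rangle=\int_0^t\langle v,\partial_t\phi+v\cdot\nabla\phi+\nu\Delta\phi\rangle\,d\tau,\\
\|v(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla v\|_{L^2}^2\,d\tau\le\|v(0)\|_{L^2}^2.
\end{gather*}
Here $\phi$ is any smooth divergence-free field on $[0,T]\times\T^d$, for any finite $d$. The last integral is omitted when $\nu=0$.

Section~\ref{aux} contains the dimension-free estimates. Theorems~\ref{main} and~\ref{finite} are proved in Section~\ref{pf}, and Theorem~\ref{lwp} in the appendix.

\section{Auxiliary results}\label{aux}

In this section $d$ is finite. We use one classical fact, see \cite[Chapter 17]{Ta11}. For $\nu\ge0$ and a smooth divergence-free datum on $\T^d$, the system \eqref{NS} has a unique maximal smooth solution, and this solution can be continued as long as $\|\nabla u\|_0$ stays bounded.

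\begin{lem}\label{heat}
Let $F$ be a bounded function on $\T^d$ with values in a Euclidean space. Then
\[
\|\nabla P_sF\|_0\le Cs^{-1/2}e^{-s/2}\|F\|_0,\qquad s>0.
\]
\end{lem}

\begin{proof}
Let $g_s$ be the heat kernel of the circle and $I(s)=\int_\T(g_s')^2/g_s$. As $g_s$ is a periodized Gaussian of variance $2s$, the Cauchy--Schwarz inequality gives $I(s)\le1/(2s)$. For $s\ge1$, the Fourier series of $g_s$ gives $g_s\ge c$ and $|g_s'|\le Ce^{-s}$. Hence $I(s)\le Cs^{-1}e^{-s}$ for all $s>0$.

Let $Y=(Y_1,\dots,Y_d)$ have independent coordinates with density $g_s$, and put $\xi_j=(g_s'/g_s)(Y_j)$. These variables are orthogonal, $\E\xi_j^2=I(s)$, and $\partial_jP_sF(x)=\E[F(x-Y)\xi_j]$. Bessel's inequality, applied to each component of $F$, yields
\[
|\nabla P_sF(x)|^2\le I(s)\,\E|F(x-Y)|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{schauder}
Let $p$ and $f$ be smooth scalar functions on $\T^d$ with $-\Delta p=f$. Then
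\[
\|\nabla p\|_0\le C\|f\|_0,\qquad \|\nabla^2p\|_\alpha\le C[f]_\alpha.
\]
\end{lem}

\begin{proof}
Since $\nabla p=\int_0^\infty\nabla P_sf\,ds$, the first bound follows from Lemma~\ref{heat}. For $r>0$ let
\[
f_r(x)=\inf_{h\in\R^d}\big\{f(x+h)+[f]_\alpha r^{\alpha-1}|h|\big\}.
\]
Then $\Lip f_r\le[f]_\alpha r^{\alpha-1}$ and $0\le f-f_r\le[f]_\alpha r^\alpha$. Taking $r=\sqrt s$ and applying Lemma~\ref{heat} to $f-f_r$, we get $\|\nabla P_sf\|_0\le C[f]_\alpha s^{(\alpha-1)/2}$. Now write $\nabla^nP_s=(\nabla P_{s/n})^n$ and apply Lemma~\ref{heat} to the other $n-1$ factors. This gives
\[
\|\nabla^nP_sf\|_0\le C[f]_\alpha s^{(\alpha-n)/2}e^{-s/4},\qquad n=2,3.
\]
Integration in $s$ gives $\|\nabla^2p\|_0\le C[f]_\alpha$, and
\[
|\nabla^2p(x+h)-\nabla^2p(x)|\le C[f]_\alpha\Big(\int_0^{|h|^2}s^{\frac\alpha2-1}ds+|h|\int_{|h|^2}^\infty s^{\frac{\alpha-3}2}ds\Big)\le C[f]_\alpha|h|^\alpha.\qedhere
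\]
\end{proof}

From now on $u$ is a smooth solution of \eqref{NS} on $\T^d$, and
\[
A=\nabla u,\qquad m(t)=\|A(t)\|_0,\qquad D=\partial_t+u\cdot\nabla-\nu\Delta.
\]
Given $t$ and $x$, let $W$ be a standard Brownian motion in $\R^d$, and let $X_s$ solve
\begin{equation}\label{path}
X_s=x-\int_0^su(t-r,X_r)\,dr+\sqrt{2\nu}\,W_s,\qquad0\le s\le t.
\end{equation}
For smooth $F$, It\^o's formula reads
\begin{equation}\label{ito}
d\big(F(t-s,X_s)\big)=-(DF)(t-s,X_s)\,ds+\sqrt{2\nu}\sum_j\partial_jF(t-s,X_s)\,dW_s^j.
\end{equation}

\begin{lem}\label{transport}
Let $F$ be smooth, with values in a finite-dimensional normed space, and let $V(t)=\int_0^tm$. With the norms computed in that space,
\begin{align*}
\|F(t)\|_0&\le\|F(0)\|_0+\int_0^t\|DF(\tau)\|_0\,d\tau,\\
e^{-V(t)}\|F(t)\|_\alpha&\le\|F(0)\|_\alpha+\int_0^te^{-V(\tau)}\|DF(\tau)\|_\alpha\,d\tau.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{ito}, $F(t,x)=\E F(0,X_t)+\E\int_0^t(DF)(t-s,X_s)\,ds$. Two paths \eqref{path} that start at $x$ and $y$ and have the same noise are, at time $s$, at distance at most $e^{V(t)-V(t-s)}|x-y|$. Both estimates follow.
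\end{proof}

\begin{prop}\label{apriori}
Fix an admissible norm, and write $a(t)$, $L(t)$, $b(t)$ for $a(u(t))$, $L_*(u(t))$, $b_*(u(t))$. Then
\begin{align}
a(t)&\le a(0)\exp\Big(C\int_0^tm\Big),\label{esta}\\
b(t)&\le b(0)\exp\Big(C\int_0^t(a+L+b)\Big),\label{estb}\\
L(t)&\le L(0)+\int_0^t(L^2+Cmb),\label{estL}\\
\|u(t)\|_\infty&\le\|u_0\|_\infty+C\int_0^tm^2.\label{estu}
\end{align}
\end{prop}

\begin{proof}
We have
\begin{equation}\label{eqA}
Du=-\nabla p,\qquad DA=-A^2-\nabla^2p,\qquad-\Delta p=\tr A^2.
\end{equation}
For $h\in\R^d$ put $A_h=\partial_hA$, so that $-\Delta\partial_hp=2\tr(AA_h)$. Lemma~\ref{schauder} gives
\begin{equation}\label{press}
\begin{gathered}
\|\nabla p\|_0\le Cm^2,\qquad\|\nabla^2p\|_\alpha\le Cm[A]_\alpha,\\
\|\nabla\partial_hp\|_0\le Cmb|h|_*,\qquad\|\nabla^2\partial_hp\|_\alpha\le Cab|h|_*.
\end{gathered}
\end{equation}
In particular $\|DA\|_\alpha\le Cma$, and \eqref{esta} follows from Lemma~\ref{transport} and Gronwall's inequality. The first estimate of Lemma~\ref{transport}, applied to each $u^k$, gives \eqref{estu}. Applied to $A$, with the operator norm of $(\R^d,|\cdot|_*)$, it gives \eqref{estL}, because $|\nabla^2p\,h|_*\le|\nabla\partial_hp|$.

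To prove \eqref{estb}, let $|h|_*\le1$ and $z=\partial_hu$. Then
\[
DA_h=-z\cdot\nabla A-A_hA-AA_h-\nabla^2\partial_hp.
\]
The last three terms are bounded by $Cab$ in the norm $\|\cdot\|_\alpha$. For the first, note that $|z(x)|_*\le L$ and $|z(x)-z(y)|_*\le|z(x)-z(y)|\le b|x-y|$. Therefore $|z(x)-z(y)|_*\le(2L+b)|x-y|^\alpha$. Since $(z\cdot\nabla A)(x)=A_{z(x)}(x)$ and
\[
A_{z(x)}(x)-A_{z(y)}(y)=A_{z(x)-z(y)}(x)+\big(A_{z(y)}(x)-A_{z(y)}(y)\big),
\]
we get $\|z\cdot\nabla A\|_\alpha\le C(L+b)b$. We conclude by applying Lemma~\ref{transport} to $A_h$, taking the supremum over $h$, and using Gronwall's inequality.
\end{proof}

The next proposition is the link with the Burgers equation. Its error term does not involve the size of $u$ itself, which may be of order $\sqrt d$.

\begin{prop}\label{burgers}
Let $\mu=\sup_{0\le\tau\le t}m(\tau)$. For every $x\in\T^d$,
\begin{equation}\label{implicit}
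\big|u(t,x)-(P_{\nu t}u_0)\big(x-tu(t,x)\big)\big|\le Ct\mu^2\big(1+t\|\nabla u_0\|_0+\sqrt{\nu t}\,\big).
\end{equation}
\end{prop}

\begin{proof}
Let $U_s=u(t-s,X_s)$, so that $U_0=u(t,x)$ and $U_t=u_0(X_t)$. By \eqref{ito} and \eqref{eqA},
\[
U_s-U_0=\int_0^s\nabla p(t-r,X_r)\,dr+\sqrt{2\nu}\int_0^sA(t-r,X_r)\,dW_r.
\]
From \eqref{press} and It\^o's isometry we obtain
\[
|U_0-\E u_0(X_t)|\le Ct\mu^2,\qquad\E|U_s-U_0|\le Cs\mu^2+\sqrt{2\nu s}\,\mu.
\]
Let $\Xi=x-tU_0+\sqrt{2\nu}\,W_t$. Then $X_t-\Xi=-\int_0^t(U_s-U_0)\,ds$, whence
\begin{equation}\label{Xi}
\E|X_t-\Xi|\le Ct^2\mu^2+t\sqrt{2\nu t}\,\mu.
\end{equation}
Finally, $\E u_0(\Xi)=(P_{\nu t}u_0)(x-tU_0)$ and $|u_0(X_t)-u_0(\Xi)|\le\|\nabla u_0\|_0|X_t-\Xi|$. Since $\|\nabla u_0\|_0\le\mu$, this proves \eqref{implicit}.
\end{proof}

The last two results of this section show that the solution stays regular as long as the implicit equation in \eqref{implicit} is a contraction.

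\begin{lem}\label{control}
For every $K\ge1$ there are $\varepsilon_1>0$ and $K_1$, depending only on $K$ and $\alpha$, with the following property. Suppose that $u$ is smooth on $[0,T]$, that $T\le K$, $a(u_0)\le K$ and $b_*(u_0)\le\varepsilon_1$, and that $L_2(u(t)),\,L_*(u(t))\le K$ on $[0,T]$. Then
\[
a(u(t))\le K_1,\qquad b_*(u(t))\le K_1b_*(u_0),\qquad0\le t\le T.
\]
\end{lem}

\begin{proof}
Consider an initial time interval on which $m\le3Ke^{K^2}$ and $b_*\le1$. By \eqref{esta} and \eqref{estb}, the two asserted bounds hold on this interval with some $K_1=K_1(K,\alpha)$. We have $|A^2|\le L_2|A|$, and $[A]_\alpha\le(2m)^{1-\alpha}b_*^\alpha$ by \eqref{interp}. So Lemma~\ref{transport} and \eqref{press} give
\[
m(t)\le K+K\int_0^tm+C\int_0^tm^{2-\alpha}(K_1\varepsilon_1)^\alpha.
\]
If $\varepsilon_1$ is small, the last term is at most $K$ and $K_1\varepsilon_1\le1/2$. Then $m\le2Ke^{K^2}$ and $b_*\le1/2$ on the interval. By continuity, the interval can be taken to be $[0,T]$.
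\end{proof}

\begin{prop}\label{persist}
For $K\ge1$ and $0<\delta<1$ there are $\varepsilon_2>0$ and $K_2$, depending only on $K$, $\delta$ and $\alpha$, with the following property. Suppose that $\nu$, $T$, $a(u_0)$ and $L_*(u_0)$ are at most $K$, that $b_*(u_0)\le\varepsilon_2$, and that
\begin{equation}\label{contract}
t\max\{L_2(P_{\nu t}u_0),\,L_*(P_{\nu t}u_0)\}\le1-\delta,\qquad0\le t\le T.
\end{equation}
Then the smooth solution exists on $[0,T]$, and $a(u(t))+L_*(u(t))+b_*(u(t))\le K_2$ there.
\end{prop}

\begin{proof}
In this proof $C'$ denotes constants that depend on $K$, $\delta$ and $\alpha$. Let $\Lambda=(K+2)/\delta$. Suppose that the solution exists on $[0,t]$, where $t\le T$, and that $L_2,\,L_*\le\Lambda$ there. If $\varepsilon_2$ is small, Lemma~\ref{control} gives $a\le C'$ and $b_*\le C'\varepsilon_2$ on $[0,t]$. We will show that $L_2$ and $L_*$ are at most $(K+1)/\delta$ at time $t$. The proposition then follows by continuity and the continuation criterion.

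Fix $x$, and fix $h$ with $|h|_*\le1$. Let $h_s=\partial_hX_s$ and $Z_s=A(t-s,X_s)h_s$. Then $\dot h_s=-Z_s$, $Z_0=\partial_hu(t,x)$ and $|h_s|_*\le e^{\Lambda K}$. In the equation for $Z_s$ obtained from \eqref{ito} and \eqref{eqA}, the terms containing $A^2$ cancel:
\[
dZ_s=\nabla^2p(t-s,X_s)h_s\,ds+\sqrt{2\nu}\,A_{h_s}(t-s,X_s)\,dW_s.
\]
By \eqref{press} and It\^o's isometry, $\E|Z_s-Z_0|\le C'\varepsilon_2$. Let $g=h-tZ_0$. This vector is deterministic, $|g|_*\le C'$, and
\[
\E|h_t-g|\le\int_0^t\E|Z_s-Z_0|\,ds\le C'\varepsilon_2.
\]
With $\Xi$ as in \eqref{Xi}, we have
\[
|Z_t-\partial_gu_0(\Xi)|\le K|h_t-g|+\varepsilon_2|g|_*|X_t-\Xi|.
\]
Taking expectations and using \eqref{Xi}, we find
\[
\big|Z_0-(\partial_gP_{\nu t}u_0)\big(x-tu(t,x)\big)\big|\le C'\varepsilon_2.
\]
Since $L_*(P_{\nu t}u_0)\le K$, it follows from \eqref{contract} that
\[
|Z_0|_*\le L_*(P_{\nu t}u_0)\big(1+t|Z_0|_*\big)+C'\varepsilon_2\le K+(1-\delta)|Z_0|_*+C'\varepsilon_2.
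\]
If $C'\varepsilon_2\le1$, this gives $L_*(u(t))\le(K+1)/\delta$. The same argument applies to the Euclidean norm, because $b_2\le b_*$ and $L_2(u_0)\le K$.
\end{proof}

\section{Proof of the main results}\label{pf}

\begin{proof}[Proof of Theorem~\ref{main}]
We proceed in four steps.

\smallskip
{\it Step 1.} We estimate the data. The blocks $B_k$ are disjoint, $|B_k|\ge3k^2$, and $k\notin B_k$ for $k\ge2$. Hence $w_N\in H$. By the choice of $\theta$,
\[
\beta_N^2:=\sum_{k\ge N}\frac1{|B_k|^2}\sum_{j\in B_k}\theta_j^{-2}\to0,\qquad\gamma_N:=\sup_{k\ge N}\frac{\theta_k}{\theta_{(k+1)^3}}\to1\qquad(N\to\infty).
\]
Let $w=\Pi_dw_N$. If $|h|_\theta\le1$ and $|h'|\le1$, then $|h_j|\le\theta_j^{-1}$ and $|h'_j|\le1$. So each of $|\nabla w|$, $|\partial_h\nabla w|$ and $|\partial_{h'}\partial_h\nabla w|$ is at most $\lambda\beta_N$. Also $\theta_k|\partial_hw^k|\le\lambda\gamma_N$. Using \eqref{interp}, we get
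\[
\|w_N\|_\infty\le\lambda,\qquad L_\theta(w_N)\le\lambda\gamma_N,\qquad a(w_N),\,b_\theta(w_N)\le3\lambda\beta_N.
\]
Since $P_{\nu t}w=e^{-\nu t}w$, it follows that
\begin{equation}\label{sizes}
a(u_0),\,b_\theta(u_0)\le3\lambda\beta_N+\varepsilon,\qquad L_\theta(P_{\nu t}\Pi_du_0)\le\lambda\gamma_Ne^{-\nu t}+\varepsilon.
\end{equation}
We take $N_0$ so large and $\varepsilon$ so small that $Ta(u_0)\le c$. Theorem~\ref{lwp} then provides the unique weak solution $u$ on $[0,T]$. It also provides smooth solutions $u_d$ that converge to $u$ and satisfy $a(u_d(t))\le2a(u_0)$.

\smallskip
{\it Step 2.} Let $T<t_*$, and choose $\delta>0$ with $\kappa\le1-2\delta$ on $[0,T]$. Put $K=1+\lambda+\nu+T$. Recall that $L_2(P_{\nu t}\Pi_du_0)\le a(u_0)$. By \eqref{sizes}, if $N_0$ is large and $\varepsilon$ is small, every $\Pi_du_0$ satisfies the hypotheses of Proposition~\ref{persist} for the norm $|\cdot|_\theta$. Together with \eqref{estu}, this bounds $\|u_d(t)\|_{\cX}$ uniformly in $d$ and $t\le T$. The norm of $\cX$ is lower semicontinuous on $H$ (see Step 1 of the appendix), so $u$ is bounded in $\cX$ on $[0,T]$. By Theorem~\ref{lwp}(2) we can continue it from time $T$, and hence $T_*>T$. This proves (1).

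\smallskip
{\it Step 3.} From now on let $\kappa=\kappa(T)\in(1,\pi/2)$. Choose $\delta>0$ so small that $\kappa\sin\delta>\delta$ and $\kappa+\delta<\pi/2$. Then choose $\eta>0$ with
\begin{equation}\label{eta}
\kappa\sin\delta-2\eta\ge\delta,\qquad\kappa+2\eta\le\frac\pi2-\delta,\qquad2\eta\le\delta.
\end{equation}
Represent the coordinates of $x\in\T^\infty$ by numbers $x_j\in(-\pi,\pi]$, and put $y_j=x_j-Tu^j(T,x)\in\R$. We claim that, for $N_0$ large and $\varepsilon$ small,
\begin{equation}\label{rec}
\Big|y_l-x_l-\frac{\kappa}{|B_l|}\sum_{j\in B_l}\sin y_j\Big|\le\eta\qquad\text{for almost every $x$ and all $l\ge N$.}
\end{equation}
To see this, apply Proposition~\ref{burgers} to $u_d$ and keep only the $l$-th component. For $d\ge(l+1)^3$, the $l$-th component of $P_{\nu T}\Pi_du_0$ differs from $e^{-\nu T-1/d}w_N^l$ by at most $\varepsilon$. Along a subsequence, $u_d(T,x)\to u(T,x)$ in $\ell^2$ for almost every $x$. The function $w_N^l$ is continuous and depends on finitely many variables, so we may pass to the limit. After multiplying by $T$, we find that the left side of \eqref{rec} is at most
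\[
T\varepsilon+CT^2a(u_0)^2\big(1+Ta(u_0)+\sqrt{\nu T}\,\big).
\]
The claim follows from \eqref{sizes}.

\smallskip
{\it Step 4.} Fix $k\ge N$ and let
\[
G_i=\big\{j\in\mathbb N:k^{3^i}\le j<(k+1)^{3^i}\big\},\qquad i\ge0.
\]
These finite sets are disjoint, $G_0=\{k\}$, and $G_{i+1}=\bigcup_{l\in G_i}B_l$. For $n\ge1$ define the open sets
\[
O_n^\pm=\Big\{x:\ |x_j|<\eta\ \text{ for }j\in G_0\cup\dots\cup G_{n-1},\quad\Big|x_j\mp\frac\pi2\Big|<\eta\ \text{ for }j\in G_n\Big\}.
\]
Let $x\in O_n^+$ satisfy \eqref{rec}. For $j\in G_n$ we have $|y_j-\pi/2|\le\kappa+2\eta$, so $y_j\in[\delta,\pi-\delta]$ by \eqref{eta}. Suppose now that $0\le i<n$ and that $y_j\in[\delta,\pi-\delta]$ for all $j\in G_{i+1}$. For $l\in G_i$, \eqref{rec} and \eqref{eta} give
\[
\delta\le\kappa\sin\delta-2\eta\le y_l\le\kappa+2\eta\le\pi-\delta.
\]
By downward induction on $i$, we obtain $y_k\ge\delta$. Hence $Tu^k(T,x)=x_k-y_k\le-\delta/2$ almost everywhere on $O_n^+$. Reversing the signs, we get $Tu^k(T,x)\ge\delta/2$ almost everywhere on $O_n^-$.

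Every neighborhood of the origin contains a set $\{x:|x_j|<r\text{ for }j\le J\}$. When $k^{3^n}>J$, this set meets both $O_n^+$ and $O_n^-$ in nonempty open sets, and these have positive measure. This proves the last assertion of (2), with $\sigma=\delta/(2T)$. Fields in $\cX$ have continuous components, so $u(T)\notin\cX$ and $T_*\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
There are two steps.

\smallskip
{\it Step 1.} The field $v_d$ is divergence free, since $v_d^k$ does not depend on $x_k$. Also $P_{\nu t}v_d=e^{-\nu t}v_d$. For $|h|,|h'|\le1$ we compute
\[
|\nabla v_d|\le\lambda,\qquad|\partial_h\nabla v_d|,\ |\partial_{h'}\partial_h\nabla v_d|\le\lambda d^{-1/2}.
\]
Hence $L_2(v_d)\le\lambda$, $a(v_d)\le3\lambda$ and $b_2(v_d)\le3\lambda d^{-1/2}$. In particular $tL_2(P_{\nu t}v_d)\le\kappa(t)$. Part (1) now follows from Proposition~\ref{persist}, applied with the Euclidean norm.

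\smallskip
{\it Step 2.} Let $\lambda>e\nu$ and $T>t_*$. If the solution does not exist on all of $[0,T]$, both suprema in (2) are infinite by the continuation criterion. Assume therefore that it does, and let $\mu=\sup_{[0,T]}m$. Fix $t\in(t_*,T]$ with $\kappa=\kappa(t)>1$, and then $y_0\in(0,\pi)$ with $2\delta:=\kappa\sin y_0-y_0>0$.

The datum is odd and equivariant under permutations of the coordinates. By uniqueness, so is $u(t)$. With $\mathbf1=(1,\dots,1)$, we thus have $u(t,r\mathbf1)=\varphi(r)\mathbf1$, where $\varphi$ is continuous, odd and $2\pi$-periodic. The function $y(r)=r-t\varphi(r)$ satisfies $y(0)=0$ and $y(\pi)=\pi$. So there is $r\in(0,\pi)$ with $y(r)=y_0$. Evaluate \eqref{implicit} at $x=r\mathbf1$ and multiply by $t$. Since $|\mathbf1|=\sqrt d$, we obtain
\[
\sqrt d\,\Big|r-y_0+\kappa\Big(1-\frac1d\Big)\sin y_0\Big|\le C(\lambda,\nu,T)\,\mu^2.
\]
For large $d$ the left side is at least $\delta\sqrt d$. Hence $\mu\ge c_1d^{1/4}$.

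Finally, suppose that $\sup_{[0,T]}L_2(u(t))$ stays bounded along a sequence of dimensions. Since $b_2(v_d)\to0$, Lemma~\ref{control} then bounds $\mu$ along this sequence, which is a contradiction.
\end{proof}

\appendix

\section{Local Cauchy theory on the infinite-dimensional torus}

We solve the problem for regularized data, in the spirit of Bona and Smith \cite{BoSm75}. The solutions are bounded in a strong norm by Section~\ref{aux}, and we compare them in $L^2$.

\begin{proof}[Proof of Theorem~\ref{lwp}]
The argument has five steps.

\smallskip
{\it Step 1.} We record some properties of the spaces. Let $q$ be one of $\|\cdot\|_\infty$, $a$, $L_\theta$, $b_\theta$, and let $v$ be a smooth field on a finite-dimensional torus. Then $\Pi_dv$ is obtained by averaging translates of $v$ and deleting components, so $q(\Pi_dv)\le q(v)$. Also $\Pi_dv\to v$ in $C^\infty$. The two definitions of $q(v)$ therefore agree. Each $\Pi_d$ is continuous from $H$ to $C^3(\T^d)$, so $q$ is lower semicontinuous on $H$.

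If $\|u\|_{\cX}\le R$, the functions $(\Pi_du)^k$ are bounded by $R$ and are $(R/\theta_k)$-Lipschitz for $\rho$. By the Arzel\`a--Ascoli theorem, the functions with these two properties form a compact subset of $C(\T^\infty)$. The Haar measure has full support, so on this subset the $L^2$ distance and the uniform distance are uniformly equivalent. In particular $u^k$ has a continuous representative, which lies in this subset. Moreover, on bounded subsets of $\cX$, closeness in $L^2$ implies uniform closeness of each component.

\smallskip
{\it Step 2.} Let $u_d$ be the smooth solution on $\T^d$ with datum $\Pi_du_0$. Suppose that $Ta(u_0)\le c$. As long as $a(u_d(t))\le2a(u_0)$ and $t\le T$, \eqref{esta} gives $a(u_d(t))\le e^{2Cc}a(u_0)$. For small $c$, a continuity argument and the continuation criterion show that $u_d$ exists on $[0,T]$, with
\begin{equation}\label{unif}
a(u_d(t))\le2a(u_0).
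\end{equation}
Similarly, suppose that $u_0\in\cX$ and $t\|u_0\|_{\cX}\le c$. As long as $\|u_d\|_{\cX}\le2\|u_0\|_{\cX}$, the sum of \eqref{esta}--\eqref{estu} gives $\|u_d(t)\|_{\cX}\le(e^{Cc}+Cc)\|u_0\|_{\cX}$. After decreasing $c$, we get
\begin{equation}\label{unifX}
\|u_d(t)\|_{\cX}\le2\|u_0\|_{\cX}\qquad\text{whenever }t\|u_0\|_{\cX}\le c.
\end{equation}

\smallskip
{\it Step 3.} We use the classical weak--strong argument. Let $v$ be any weak solution on $[0,T]$, and put $z=v-u_d$. Fields in $H$ are orthogonal to gradients of smooth functions on $\T^d$. Hence $\langle v,\nabla p_d\rangle=0$, where $p_d$ is the pressure of $u_d$, and $\langle u_d,z\cdot\nabla u_d\rangle=0$. Taking $\phi=u_d$ in the weak formulation, we find
\[
\langle v(t),u_d(t)\rangle-\langle v(0),u_d(0)\rangle=\int_0^t\big(\langle z,z\cdot\nabla u_d\rangle-2\nu\langle\nabla v,\nabla u_d\rangle\big)\,d\tau.
\]
Combine this with the energy inequality for $v$ and the energy identity for $u_d$. By \eqref{unif} and Gronwall's inequality,
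\begin{equation}\label{rel}
\|z(t)\|_{L^2}^2+2\nu\int_0^t\|\nabla z\|_{L^2}^2\,d\tau\le e^{4a(u_0)t}\|v(0)-\Pi_du_0\|_{L^2}^2.
\end{equation}

\smallskip
{\it Step 4.} Each $u_{d'}$ solves \eqref{NS} on every torus of dimension at least $d'$, so it is a weak solution on $\T^\infty$. Taking $v=u_{d'}$ in \eqref{rel}, we see that $(u_d)$ is a Cauchy sequence in $C([0,T];H)$. If $\nu>0$, then $(\nabla u_d)$ is also a Cauchy sequence in $L^2([0,T]\times\T^\infty)$. The limit $u$ is a weak solution with datum $u_0$, and it satisfies the energy identity. By Step 1, it inherits the bounds \eqref{unif} and \eqref{unifX}. Letting $d\to\infty$ in \eqref{rel} gives \eqref{stab}, and hence uniqueness. This proves (1).

\smallskip
{\it Step 5.} Let $u_0\in\cX$. Define $T_*$ as the supremum of the times $T$ for which there is a weak solution bounded in $\cX$ on $[0,T]$. By Step 4, $T_*\|u_0\|_{\cX}\ge c$. Let $u$ be such a solution on $[0,T]$, and let $v$ be any weak solution with the same datum. Choose $\tau>0$ with $\tau\sup_{[0,T]}a(u(t))\le c$. On $[0,\tau]$, both $u$ and $v$ coincide with the solution of Step 4, and so they satisfy the energy identity there. Consequently they satisfy the energy inequality with initial time $\tau$, and they are weak solutions with datum $u(\tau)$. Repeating the argument finitely many times, we get $v=u$ on $[0,T]$ and $u\in C([0,T];H)$.

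Thus $u$ is well defined on $[0,T_*)$, and its components are continuous in $(t,x)$ by Step 1. Restarting the construction at a time $t<T_*$ and using \eqref{unifX}, we obtain $(T_*-t)\|u(t)\|_{\cX}\ge c$. The last assertion of (2) follows from \eqref{stab}, \eqref{unifX} and Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlBuCo26} L.~Alp\"oge, T.~Buckmaster and M.~P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations, arXiv:2611.26772.

\bibitem{AtBaPe05} S.~R. Athreya, R.~F. Bass and E.~A. Perkins, H\"older norm estimates for elliptic operators on finite and infinite-dimensional spaces, Trans. Amer. Math. Soc. 357 (2005), 5001--5029.

\bibitem{BoSm75} J.~L. Bona and R.~Smith, The initial-value problem for the Korteweg--de Vries equation, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{CaDa96} P.~Cannarsa and G.~Da Prato, Infinite-dimensional elliptic equations with H\"older-continuous coefficients, Adv. Differential Equations 1 (1996), 425--452.

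\bibitem{CoIy08} P.~Constantin and G.~Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations, Comm. Pure Appl. Math. 61 (2008), 330--345.

\bibitem{Da10} G.~Da Prato, Optimal regularity results in spaces of H\"older continuous functions for some infinite dimensional Ornstein--Uhlenbeck semigroup, Rend. Lincei Mat. Appl. 21 (2010), 15--31.

\bibitem{DrEl23} T.~D. Drivas and T.~M. Elgindi, Singularity formation in the incompressible Euler equation in finite and infinite time, EMS Surv. Math. Sci. 10 (2023), 1--100; arXiv:2203.17221.

\bibitem{El21} T.~M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$, Ann. of Math. 194 (2021), 647--727.

\bibitem{EFHR02} A.~C.~D. van Enter, R.~Fern\'andez, F.~den Hollander and F.~Redig, Possible loss and recovery of Gibbsianness during the stochastic evolution of Gibbs measures, Comm. Math. Phys. 226 (2002), 101--130.

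\bibitem{FaFoOz10} G.~Falkovich, I.~Fouxon and Y.~Oz, New relations for correlation functions in Navier--Stokes turbulence, J. Fluid Mech. 644 (2010), 465--472.

\bibitem{FoFrRo78} J.-D. Fournier, U.~Frisch and H.~A. Rose, Infinite-dimensional turbulence, J. Phys. A 11 (1978), 187--198.

\bibitem{Gr67} L.~Gross, Potential theory on Hilbert space, J. Funct. Anal. 1 (1967), 123--181.

\bibitem{Ka72} T.~Kato, Nonstationary flows of viscous and ideal fluids in $\R^3$, J. Funct. Anal. 9 (1972), 296--305.

\bibitem{KaPo88} T.~Kato and G.~Ponce, Commutator estimates and the Euler and Navier--Stokes equations, Comm. Pure Appl. Math. 41 (1988), 891--907.

\bibitem{LeRe26} Z.~Lei and X.~Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379.

\bibitem{Li25} L.~Lichtenstein, \"Uber einige Existenzprobleme der Hydrodynamik homogener, unzusammendr\"uckbarer, reibungsloser Fl\"ussigkeiten und die Helmholtzschen Wirbels\"atze, Math. Z. 23 (1925), 89--154.

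\bibitem{Mi25} E.~Miller, Finite-time blowup for the infinite dimensional vorticity equation, arXiv:2508.03877.

\bibitem{OA26a} OpenAI, Finite time blowup for the Euler equation, manuscript, September 2026.

\bibitem{OA26b} OpenAI, Finite time blowup for Navier--Stokes, manuscript, September 2026.

\bibitem{PrZa00} E.~Priola and L.~Zambotti, New optimal regularity results for infinite-dimensional elliptic equations, Boll. Unione Mat. Ital. Sez. B (8) 3 (2000), 411--429.

\bibitem{Ta11} M.~E. Taylor, Partial Differential Equations III: Nonlinear Equations, 2nd ed., Springer, New York, 2011.

\end{thebibliography}

\end{document}
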